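# Convergence of Augmented Lagrangian Gossiping: A Short Proof by Greedy Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study P–AL–G, the randomized Gauss–Seidel algorithm with which Jakovetić, Xavier, and Moura minimize an augmented Lagrangian over a network with failing links. Their main theorem states that, almost surely, the values converge to the minimum and the iterates approach the solution set. We give a short, self-contained proof. At every step, the random rule picks the best block with probability bounded away from zero, so it does this infinitely often. One passage to the limit along these steps proves the theorem. The proof uses no expectations, martingales, summability arguments, or derivatives. It also covers the broadcast and multi neighbor variants of the algorithm, the latter without the spatial independence of link failures assumed originally.

**Keywords:** Distributed optimization, randomized block coordinate descent, maximum block improvement, almost sure convergence

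## I. Introduction

Many tasks in sensor and wireless networks require $N$ nodes to agree on a decision, although each node knows only its own cost $f_i$ and its own constraint set $\mathcal X_i$. Formally, the task is

$$\text{minimize }\ \sum_{i=1}^N f_i(x)\qquad\text{subject to }\ x\in\mathcal X_i,\quad i=1,\dots,N. \tag{1}$$

Reference [1] addresses (1) by the method of multipliers. Between two multiplier updates, the nodes run a gossip algorithm, P–AL–G, each step of which minimizes the augmented Lagrangian over one random block of variables. The main result of that paper [1, Theorem 4] is the almost sure (a.s.) convergence of P–AL–G.

This paper derives that theorem from one observation: *infinitely often, the random block happens to be the one that a greedy algorithm would choose.* All other steps can be ignored, because they do not increase the objective.

**Comparison with existing work.** We group earlier proofs by what they measure: the progress of an average step, or the progress of a best step.

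**Proofs by expected decrease.** Reference [1] shows that the block-optimal values are continuous functions of the current point and bounds the expected decrease uniformly away from the solution set. It then applies the Borel–Cantelli lemma for the iterates and an expected hitting time bound for the values.

The shortest earlier argument that we know is Razaviyayn's [2]; see also [3, Corollary 1]. Like ours, it starts from a compact sublevel set and ends with a passage to the limit. In between, it has three steps:

1. It bounds the conditional expected decrease in terms of the block-optimal values.
2. It obtains a.s. summability of these decreases from supermartingale convergence.
3. It deduces that the decrease available in each block tends to zero.

We replace these three steps by the fact that $(1-p)^r\to0$ as $r\to\infty$, for $0<p\le1$.

Other analyses use more structure and obtain more, namely rates [4], [5, Section 11.2] or convergence to a single point [6], [7]. The nearest of these to ours is [7]. It considers steps that achieve a fixed fraction of the available decrease, and uses them in a conditional Borel–Cantelli summability argument.

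**Proofs for greedy selection.** Chen, He, Li, and Zhang [8] analyze the deterministic method that always updates the best block. Our passage to the limit is the one used for that method in [8] and [9, Theorem 3]. The principle that infinitely many good steps suffice for a descent method is Zangwill's spacer step principle [10], and the bound $(1-p)^r$ is standard in random search [11]. Our contribution is to use these ideas to reduce the random rule to the greedy rule, a reduction that we have not seen elsewhere. No result from these references is needed below.

**Paper organization.** Section II gives the model and Section III the algorithm. Section IV contains the entire proof of the theorem. Section V treats variants, and Section VI concludes. The Appendix proves a supplementary result on arbitrary schedules.

## II. Problem model

**Network model.** The network is a connected simple graph with $N\ge2$ nodes and a set $E$ of $M$ edges. Each edge $\{i,j\}$ gives two arcs, $(i,j)$ and $(j,i)$, and $E_d$ is the set of arcs.

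**Optimization model.** We need only the following part of [1, Assumption 1].

*Assumption 1:* Each $f_i:\mathbb R^m\to\mathbb R$ is convex, hence continuous, and coercive: $f_i(x)\to\infty$ as $\|x\|\to\infty$. Each $\mathcal X_i\subset\mathbb R^m$ is nonempty, closed, and convex.

Node $i$ holds a copy $x_i\in\mathcal X_i$ of the decision, and a further copy $y_{ij}\in\mathbb R^m$ for each arc $(i,j)$. We list these $n=N+2M$ blocks as $z=(z_1,\dots,z_n)$. Block $s$ has constraint set $C_s$, which is $\mathcal X_i$ for $x_i$ and $\mathbb R^m$ for $y_{ij}$. Let $C=C_1\times\dots\times C_n$. We write $z[s\leftarrow w]$ for $z$ with block $s$ replaced by $w$.

**Communication model.** In [1], Poisson clocks and link failures determine which block $\zeta(k)$ is updated in time slot $k=1,2,\dots$, with $\zeta(k)=0$ recording a failed transmission. The variables $\zeta(k)\in\{0,1,\dots,n\}$ are independent and identically distributed (i.i.d.), and

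$$p:=\min_{1\le s\le n}\mathrm{Prob}\big(\zeta(k)=s\big)>0 .$$

We allow any sequence with these properties.

## III. The P–AL–G algorithm

**Augmented Lagrangian.** Fix $\rho>0$ and put $q_\nu(v)=\nu^\top v+\frac\rho2\|v\|^2$. Attach arbitrary fixed multipliers $\mu_{(i,j)}$ and $\lambda_{\{i,j\}}$ to the constraints $x_i=y_{ij}$ and $y_{ij}=y_{ji}$. The augmented Lagrangian is the continuous function

$$L(z)=\sum_{i=1}^N f_i(x_i)+\sum_{(i,j)\in E_d}q_{\mu_{(i,j)}}(x_i-y_{ij})+\sum_{\{i,j\}\in E,\ i<j}q_{\lambda_{\{i,j\}}}(y_{ij}-y_{ji}). \tag{2}$$

Let $L^\star=\inf_{z\in C}L(z)$ and $B=\{z\in C: L(z)=L^\star\}$.

**Primal update.** P–AL–G starts at a deterministic point $z(0)\in C$. If $\zeta(k+1)=0$, then $z(k+1)=z(k)$. If $\zeta(k+1)=s\ge1$, then

$$z(k+1)=z(k)[s\leftarrow w^+],\qquad w^+=\arg\min_{w\in C_s}L\big(z(k)[s\leftarrow w]\big). \tag{3}$$

The minimizer exists and is unique, since $L$ is strongly convex in each single block. Thus $z(k)$ is determined by $\zeta(1),\dots,\zeta(k)$. The values $L(z(k))$ are nonincreasing, so all iterates lie in

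$$F=\{z\in C: L(z)\le L(z(0))\}.$$

## IV. Convergence analysis of the P–AL–G algorithm

**Assumptions and statement of the result.** The next three statements keep their numbers from [1].

*Definition 2 (Block-optimal point):* A point $z\in C$ is block-optimal if $L(z)\le L(z[s\leftarrow w])$ for all $s=1,\dots,n$ and all $w\in C_s$.

*Assumption 3:* Every block-optimal point belongs to $B$.

*Theorem 4 ([1]):* Under Assumptions 1 and 3, the iterates of P–AL–G satisfy:

1. $\mathrm{dist}(z(k),B)\to0$ a.s.
2. $L(z(k))\to L^\star$ a.s.

**Auxiliary Lemmas.** Call the index $k\ge0$ *greedy* if no change of a single block of $z(k)$ does better than the step actually taken:

$$L(z(k+1))\le L\big(z(k)[s\leftarrow w]\big)\qquad\text{for all } s=1,\dots,n \text{ and all } w\in C_s. \tag{4}$$

*Lemma 5:* The set $F$ is compact.

*Proof:* The functions $f_i$ and $q_\nu$ are continuous and coercive, hence bounded below. The sum (2) is bounded above on $F$, so each of its terms is too. By coercivity, all $x_i$ and all $x_i-y_{ij}$ are bounded on $F$. Thus $F$ is bounded. It is closed because $C$ is closed and $L$ is continuous. ∎

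*Lemma 6:* Almost surely, infinitely many indices are greedy.

*Proof:* Fix the values of $\zeta(1),\dots,\zeta(k)$. They determine $z(k)$, and also which indices below $k$ are greedy. One of the $n$ block updates of $z(k)$ gives the smallest value of $L$. By independence, $\zeta(k+1)$ selects it with probability at least $p$, and then $k$ is greedy. Hence, by induction on $r$,

$$\mathrm{Prob}\big(\text{none of } K,\dots,K+r-1 \text{ is greedy}\big)\le(1-p)^r .$$

Letting $r\to\infty$ shows that a.s. some index $k\ge K$ is greedy. Intersect these events over $K=0,1,2,\dots$ ∎

**Proof of Theorem 4.** Fix a realization with infinitely many greedy indices. By Lemma 5, $z(k)$ converges to some $z^\bullet\in F$ along a subsequence of greedy indices. Being monotone, the whole sequence $L(z(k))$ then converges to $L(z^\bullet)$. For fixed $s$ and $w\in C_s$, let $k\to\infty$ in (4) along the subsequence. This gives

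$$L(z^\bullet)\le L\big(z^\bullet[s\leftarrow w]\big).$$

So $z^\bullet$ is block-optimal, and $L(z^\bullet)=L^\star$ by Assumption 3. This proves claim 2.

Every cluster point of $z(k)$ therefore lies in $C$ and has value $L^\star$, that is, it lies in $B$. The distance from a bounded sequence to its set of cluster points tends to zero, so claim 1 follows. ∎

**Remark.** Reference [1] stores $\lambda_{\{i,j\}}$ as two copies, subject to the dual constraint $\lambda_{(i,j)}=\lambda_{(j,i)}$, which gives (2). Unequal copies add a linear term to $L$. Our proof then applies unchanged whenever $F$ is compact, a property on which [1] also relies. Some such condition is needed. For example, take $N=2$, $\mathcal X_i=\mathbb R$, $f_i(x)=|x|$, and $\lambda_{(1,2)}-\lambda_{(2,1)}=3$. Then $L(t,t,t,t)=2|t|+3t$, and $B$ is empty.

## V. Variants of P–AL–G

### A. Multi neighbor gossiping (P–AL–MG)

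In this variant, node $i$ transmits to all its neighbors at once, and each neighbor $j$ that receives the message updates $y_{ji}$. No term of (2) contains two of these variables. Hence slot $k$ minimizes $L$ jointly over a random set $S(k)$ of blocks. The sets $S(k)$ are i.i.d., and each block belongs to $S(k)$ with positive probability.

Joint minimization over a set does at least as well as minimization over any one of its members. So $k$ is greedy whenever $S(k+1)$ contains a best block for $z(k)$. Lemma 6 holds with $p=\min_s\mathrm{Prob}(s\in S(1))$, and Theorem 4 follows as before. Failures of different links in the same slot, which [1] assumes independent for this variant, may be arbitrarily correlated.

### B. Broadcast gossiping (P–AL–BG)

Here the only blocks are $x_1,\dots,x_N$, and

$$L(z)=\sum_{i=1}^N f_i(x_i)+\sum_{\{i,j\}\in E,\ i<j}q_{\lambda_{\{i,j\}}}(x_i-x_j).$$

Section IV applies once the variables $y_{ij}$ are deleted from the proof of Lemma 5.

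### C. Arbitrary schedules

Section IV uses convexity only to ensure that $L$ is continuous and that (3) is well defined. A slightly longer argument, which makes fuller use of convexity, removes both Assumption 3 and the randomness.

*Theorem 7:* Let Assumption 1 hold and let $z(0)\in C$. Let $S(1),S(2),\dots$ be any subsets of $\{1,\dots,n\}$ such that each block belongs to infinitely many of them. Obtain $z(k+1)$ from $z(k)$ by minimizing $L$ jointly over the blocks in $S(k+1)$, subject to their constraints. Then $\mathrm{dist}(z(k),B)\to0$ and $L(z(k))\to L^\star$.

The proof is in the Appendix. Such free-steering schedules are classical for smooth, strictly convex functions [12]. The proof adapts an argument for cyclic and essentially cyclic orders [13]–[15], in which the set of optimal blocks is enlarged one block at a time.

## VI. Conclusion

We proved the convergence theorem of [1] by observing that a random Gauss–Seidel method takes infinitely many greedy steps. The argument needs a continuous objective, a compact sublevel set, optimality of block-optimal points, and a positive lower bound on the probability of selecting each block given the past. Like the theorem itself, it concerns fixed multipliers and gives no rate.

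## Appendix

For $u\in C$ and $I\subset\{1,\dots,n\}$, define

$$C_I(u)=\{v\in C: v_s=u_s\text{ for all } s\notin I\},$$

$$I(u)=\{s: L(u)\le L(u[s\leftarrow w])\text{ for all } w\in C_s\}.$$

The following fact is standard; compare [15, Lemma 3.1].

*Lemma 8:* Under Assumption 1, every $u\in C$ minimizes $L$ over $C_{I(u)}(u)$. In particular, Assumption 3 holds automatically.

*Proof:* Write $L(z)=\sum_s g_s(z_s)+Q(z)$, where each $g_s$ is either some $f_i$ or zero, and $Q$ is a convex quadratic. Take $v\in C_{I(u)}(u)$ and put

$$\delta_s=g_s(v_s)-g_s(u_s)+\nabla_sQ(u)^\top(v_s-u_s).$$

For $s\notin I(u)$, we have $\delta_s=0$. For $s\in I(u)$ and $0<t\le1$, convexity of $C_s$ and $g_s$ gives

$$0\le L\big(u[s\leftarrow u_s+t(v_s-u_s)]\big)-L(u)\le t\,\delta_s+O(t^2),$$

so $\delta_s\ge0$. By convexity of $Q$, we get $L(v)-L(u)\ge\sum_s\delta_s\ge0$. ∎

**Proof of Theorem 7.** The iterates stay in the compact set $F$, and $L(z(k))$ decreases to a limit $\ell$, which is the value of $L$ at every cluster point. Choose a cluster point $u$ for which $I=I(u)$ has the largest cardinality, and choose $a_j\to\infty$ with $z(a_j)\to u$.

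Suppose that $I\ne\{1,\dots,n\}$. Let $b_j$ be the first $k\ge a_j$ with $S(k+1)\not\subset I$. It exists because every block is updated infinitely often. After passing to a subsequence, $z(b_j)$ converges to a cluster point $v$, and one fixed block $s\notin I$ belongs to every $S(b_j+1)$.

Only blocks in $I$ change between times $a_j$ and $b_j$, so $v\in C_I(u)$. Since $L(v)=\ell=L(u)$, Lemma 8 shows that $v$ also minimizes $L$ over $C_I(u)$. Hence $I\subset I(v)$. Moreover, for every $w\in C_s$,

$$L(v)=\ell\le L(z(b_j+1))\le L\big(z(b_j)[s\leftarrow w]\big)\longrightarrow L\big(v[s\leftarrow w]\big).$$

So $I(v)$ also contains $s$, contradicting the choice of $u$.

Thus $I=\{1,\dots,n\}$, and Lemma 8 gives $\ell=L^\star$. All cluster points of the bounded sequence $z(k)$ therefore lie in $B$, and $\mathrm{dist}(z(k),B)\to0$. ∎
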